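\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\frakT}{\mathfrak T}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\title{A Short Comparison of the Complexes of Bloch and Moser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhong's theorem that, in characteristic $p$,
Bloch's cycle complex mod $p^r$ maps quasi-isomorphically to Moser's
complex of logarithmic de Rham--Witt sheaves. It consists of one residue
computation on projective space and a noetherian induction. The same
computation shortens the comparison with Sato's complex.
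\end{abstract}

\maketitle

\section{Introduction}

For varieties over a finite field of characteristic $p$, T.~Moser
\cite{moser} obtained a duality theorem for constructible $\Z/p^r$-sheaves
from a Gersten complex $\widetilde\nu_{X,r}(0)$ of logarithmic
de Rham--Witt sheaves. T.~Geisser \cite{geisser} showed that Bloch's cycle
complex $\Z^c_X(0)$ is also dualizing. He observed that $\Z^c_X/p^r(0)$ and
$\widetilde\nu_{X,r}(0)$ have isomorphic cohomology sheaves, and asked for a
map of complexes inducing the isomorphism. C.~Zhong
\cite[Theorem 1.1]{zhong} constructed such a map in every weight. Our
purpose is to give a simpler proof of this theorem, with the same map.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ be separated and essentially of finite type over a field $k$ of
characteristic $p>0$. For all $n\in\Z$ and $r\ge1$ there is an explicit map
of complexes of \'etale sheaves
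$$\hat\psi:\Z^c_X/p^r(n)\longrightarrow\widetilde\nu_{X,r}(n),$$
and it is a quasi-isomorphism.
\end{thm}

The map comes from an integral map $\psi$ to Kato's complex of Milnor
K-groups, and the main task is to show that $\psi$ respects the
differentials. Zhong passes through a third complex, a row of the niveau
spectral sequence of higher Chow groups. Its differential is identified with
Kato's by normalizing and then using two compatibility results: one between
push-forward and the norm \cite[Lemma 4.7]{ns}, and one between the
localization boundary and the tame symbol \cite[Lemma 3.2]{gl}. Zhong also
notes that a direct verification, modelled on S.~Landsburg's treatment of a
nearly identical map \cite{landsburg}, is possible but long. For the cubical
cycle complex, a chain map was constructed by K.~R\"ulling and S.~Saito
\cite[\S3.1]{rs}, and F.~Ren \cite[\S3]{ren} proved the cubical analogue of
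Theorem \ref{thm:intro}. There the differentials are compared case by case
on normalizations, and the quasi-isomorphism again comes from the niveau
spectral sequence.

We compute the boundary before projecting to $X$. A cycle $Z$ on
$X\times\Delta^q$ carries a symbol $\beta_Z$, which is an element of Kato's
complex of $\PP^q_X$. One formula, (\ref{eq:residue}) below, gives all of its
residues: they vanish at infinity, and the others are the symbols of the
faces of $Z$. Pushing forward to $X$ shows that $\psi$ is a map of complexes.
Neither the singularities of $Z$ nor the dimension of its image in $X$ plays
a role. A noetherian induction then reduces the theorem to fields. So we need
no spectral sequence, no intermediate or cubical complex, and neither of the
two compatibility results.

About higher Chow groups we quote only the localization theorem and the
theorems of Nesterenko--Suslin and Geisser--Levine for fields. These are
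deep, and the earlier proofs use them too. We also quote the standard
functoriality of Kato's complex. Several ideas are borrowed. The symbol, and
the use of reciprocity on a compactified cycle, come from Nesterenko--Suslin
\cite{ns} and Totaro \cite{totaro}, and are applied to schemes in
\cite{landsburg,rs,ren}. The identities in Lemma \ref{lemma:symbol} are
classical; compare \cite[Lemma 1.3]{milnor}. Kerr, Lewis and Lopatto
\cite[\S\S2--3]{kll} use similar identities, and a vanishing on the
hyperplane at infinity, for regulator currents. Reduction to fields by
localization is a standard device; see for example \cite[\S3]{geisser}.

Section 2 recalls the complexes and proves Theorem \ref{thm:intro}. Section 3
is an application, which shortens the part at $p$ of Zhong's comparison with
Sato's complex. The separate comparison with Spiess' complex in
\cite[\S3]{zhong} is not treated here.

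\section*{Terminology}

The base $S$ is the spectrum of a field or of a Dedekind domain of
characteristic $0$; the second case is needed only in Section 3. Schemes are
separated and essentially of finite type over $S$, that is, covered by
finitely many spectra of localizations of finitely generated algebras. A
point $x$ over $s\in S$ has dimension
$\trdeg(k(x)/k(s))-\operatorname{ht}s+\dim S$, and $X_{(i)}$ is the set of
points of dimension $i$. The dimension of an integral scheme is that of its
generic point. We write $K_q(F)$ for the Milnor K-group of a field $F$,
additively, with $K_q(F)=0$ for $q<0$.

\section{Comparison of Bloch's Complex with Moser's Complex}

\noindent\textit{Bloch's cycle complex.}~~Let $T_0,\dots,T_q$ be homogeneous
coordinates on $\PP^q_X$, and let $H$ be the hyperplane $\sum T_i=0$. Its
complement is the simplex $\Delta^q_X$, with coordinates
$t_i=T_i/\sum_jT_j$. The group $z_n(X,q)$ is free on the integral closed
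subschemes $Z\subset\Delta^q_X$ of dimension $n+q$ which meet all faces
properly \cite{bloch}. The differential is $d=\sum(-1)^id_i$, where $d_iZ$ is
the divisor of $t_i$ on $Z$, viewed as a cycle on the face $t_i=0$. The
complex $\Z^c_X(n)$ has the \'etale sheaf $z_n(-,q)$ in cohomological degree
$-q-2n$, and $\Z^c_X/p^r(n)$ is its reduction mod $p^r$.

\begin{thm}[Bloch \cite{bloch2}, Levine \cite{levine}]\label{thm:loc}
Let $X$ be of finite type over a field or a discrete valuation ring, and let
$Y\subset X$ be closed. Then restriction
$$z_n(X,\bullet)/z_n(Y,\bullet)\longrightarrow z_n(X-Y,\bullet)$$
is a quasi-isomorphism.
\end{thm}

Both sides are complexes of free groups, so the same holds mod $p^r$.

\medskip
\noindent\textit{Kato's complex.}~~This is the complex \cite{kato} with terms
$$C_n(X,q)=\bigoplus_{x\in X_{(n+q)}}K_q(k(x)).$$
If $w$ has codimension one in the closure of $x$, with local ring $A$ on that
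closure, the corresponding component of the differential $\partial$ is
$\partial_w=\sum_vN_{k(v)/k(w)}\partial_v$. Here $v$ runs over the closed
points of the normalization of $A$, and $\partial_v$ is the tame symbol, which
sends $\{\varpi,u_2,\dots,u_q\}$ to $\{\bar u_2,\dots,\bar u_q\}$ for a
uniformizer $\varpi$ and units $u_i$. Thus $\partial_w$ is zero on $K_0$ and
is $\ord_w$ on $K_1$ \cite[Example 1.2.3]{fulton}. By the projection formula,
\begin{equation}\label{eq:linear}
\partial_w(a\cdot\{u_1,\dots,u_l\})
=\partial_w(a)\cdot\{u_1(w),\dots,u_l(w)\}
\qquad\text{for }u_i\in A^\times.
\end{equation}

For a proper map $f$, the push-forward $f_*$ is the norm on the summands for
which $k(x)/k(f(x))$ is finite, and zero on the others. We quote the
following from \cite[Propositions 4.1 and 4.6]{rost} over a field, and from
\cite[\S49]{ekm} for excellent schemes. Proper push-forward and flat
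quasi-finite pull-back are functorial, commute with $\partial$, and commute
with each other in cartesian squares. The identity
$\partial f_*=f_*\partial$ expresses Weil reciprocity and the compatibility
of norms with tame symbols.

\medskip
\noindent\textit{Moser's complex.}~~For a field $F$ of characteristic $p$, put
$\nu^q_{F,r}=W_r\Omega^q_{F,\log}$. The Bloch--Gabber--Kato theorem
\cite[Corollary 2.8]{bk} says that
$d\log:K_q(F)/p^r\to\nu^q_{F,r}(F)$ is bijective. For $X$ over a field of
characteristic $p$, the complex $\widetilde\nu_{X,r}(n)$ has the \'etale sheaf
$\bigoplus_{x\in X_{(n+q)}}i_{x*}\nu^q_{k(x),r}$ in degree $-q-2n$, where
$i_x$ is the inclusion of $x$. Its differential is Kato's, transported by
$d\log$ \cite[\S1]{moser}. In other words, it is the complex of sheaves given
on quasi-compact \'etale $X$-schemes by
\begin{equation}\label{eq:moser}
V\longmapsto C_n(V,\bullet)/p^r.
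\end{equation}
For $X$ smooth over a perfect field this is the Gersten complex defined by
the coniveau filtration \cite{gs,jss}, up to signs of the differentials,
which do not affect its isomorphism class.

\medskip
\noindent\textit{The symbol of a cycle.}~~For nonzero elements
$t_0,\dots,t_q$ of a field $F$, put
$$\beta(t_0,\dots,t_q)=\{-t_0/t_q,\dots,-t_{q-1}/t_q\}\in K_q(F),$$
with $\beta(t_0)=1\in K_0(F)$. It depends only on the ratios of the $t_i$.

\begin{lemma}\label{lemma:symbol}
(1) Permuting the $t_i$ multiplies $\beta$ by the sign of the permutation.

(2) If $t_0+\dots+t_q=0$, then $\beta(t_0,\dots,t_q)=0$.
\end{lemma}

\begin{proof}
We may assume $q\ge1$. Let $b=-t_{q-1}/t_q$ be the last entry of $\beta$.
Since $\{-b,b\}=\{1-b,b\}=0$, dividing the other entries by $-b$, or by $1-b$
when $b\ne1$, does not change the symbol.

(1) Permutations fixing $t_q$ act by their sign, by anticommutativity.
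Exchanging $t_{q-1}$ and $t_q$ inverts the last entry and divides the others
by $-b$, so it changes the sign.

(2) If $b=1$, which is the case when $q=1$, the symbol is zero. Otherwise
division by $1-b$ gives
$$\beta(t_0,\dots,t_q)=\beta(t_0,\dots,t_{q-2},t_{q-1}+t_q)\cdot\{b\},$$
which is zero by induction on $q$.
\end{proof}

A generator $Z$ of $z_n(X,q)$ lies in no proper face, so its coordinates
$t_i$ are nonzero in $k(Z)$.

\begin{defn}\label{def:psi}
Let $\pi:\PP^q_X\to X$ be the projection. For a generator $Z$ of $z_n(X,q)$
put
$$\beta_Z=\beta(t_0,\dots,t_q)\in K_q(k(Z))\subset C_n(\PP^q_X,q),
\qquad \psi(Z)=\pi_*\beta_Z\in C_n(X,q),$$
and extend both linearly.
\end{defn}

If $x$ is the image of the generic point of $Z$, then $\psi(Z)$ is
$N_{k(Z)/k(x)}\beta_Z$ when $k(Z)/k(x)$ is finite, and zero otherwise. So
$\psi$ is the map of \cite[\S2]{zhong}.

\begin{prop}\label{prop:chain}
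The map $\psi:z_n(X,\bullet)\to C_n(X,\bullet)$ is a map of complexes. It
commutes with proper push-forward and with flat quasi-finite pull-back.
\end{prop}

\begin{proof}
Let $Z$ be a generator of $z_n(X,q)$ with $q\ge1$. Identify each hyperplane
$T_i=0$ with $\PP^{q-1}_X$. We claim that
\begin{equation}\label{eq:stokes}
\partial\beta_Z=\sum_{i=0}^q(-1)^i\beta_{d_iZ}
\qquad\text{in }C_n(\PP^q_X,q-1).
\end{equation}
Applying $\pi_*$ then gives $\partial\psi(Z)=\psi(dZ)$.

Let $w$ be a point of codimension one in the closure of $Z$ in $\PP^q_X$. Let
$i_1<\dots<i_m$ be the indices of the coordinates that vanish at $w$, and let
$j_0<\dots<j_l$ be the remaining ones. Write $j=j_l$, and let $\epsilon$ be
the sign of the permutation $(i_1,\dots,i_m,j_0,\dots,j_l)$. By Lemma
\ref{lemma:symbol}(1),
$$\beta_Z=\epsilon\,\{-t_{i_1}/t_j,\dots,-t_{i_m}/t_j\}
\cdot\beta(t_{j_0},\dots,t_{j_l}).$$
The entries of the last factor are units at $w$, so (\ref{eq:linear}) gives
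\begin{equation}\label{eq:residue}
\partial_w\beta_Z=\epsilon\,\partial_w\{-t_{i_1}/t_j,\dots,-t_{i_m}/t_j\}
\cdot\beta\bigl(T_{j_0}(w),\dots,T_{j_l}(w)\bigr).
\end{equation}
If $w\in H$, the nonzero coordinates of $w$ add up to zero, and
(\ref{eq:residue}) vanishes by Lemma \ref{lemma:symbol}(2). If $w\notin H$,
then $w\in Z$, and $m\le1$ because $Z$ meets the faces properly. For $m=0$ the
residue is zero. For $m=1$ and $i_1=i$ it is
$(-1)^i\ord_w(t_i)\,\beta_W$, where $W$ is the closure of $w$ in the face
$t_i=0$. This proves (\ref{eq:stokes}).

Let $f:X'\to X$ be a morphism. If a generator $Z'$ over $X'$ dominates a
generator $Z$ over $X$, then $\beta_{Z'}$ is the image of $\beta_Z$ in
$K_q(k(Z'))$, and its norm is $[k(Z'):k(Z)]\,\beta_Z$. So $Z\mapsto\beta_Z$
commutes with $f^*$ for $f$ flat and quasi-finite, and with $f_*$ for $f$
proper; when the dimension drops, both push-forwards are zero. Since $\pi_*$
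commutes with $f^*$ and $f_*$, so does $\psi$.
\end{proof}

\noindent\textit{Reduction to fields.}~~Let $X=\Spec F$ for a field $F$, and
put $c=\dim X-n$. Then $z_n(X,q)$ consists of cycles of codimension $c$ on
$\Delta^q_F$, so it is zero for $q<c$. The complex $C_n(X,\bullet)$ is
$K_c(F)$ placed at $q=c$. For $c<0$ both complexes are zero.

\begin{thm}\label{thm:fields}
Let $X=\Spec F$ and $c\ge0$ be as above.

(1) (Nesterenko--Suslin, \cite[Theorem 4.9]{ns}) The rule
$Z\mapsto N_{k(Z)/F}\beta_Z$ induces an isomorphism
$H_c(z_n(X,\bullet))\cong K_c(F)$.

(2) (Geisser--Levine, \cite[Theorem 1.1]{gl}) If $F$ has characteristic
$p>0$, then $H_q(z_n(X,\bullet)/p)=0$ for $q\ne c$.
\end{thm}

By Proposition \ref{prop:chain} and (\ref{eq:moser}), the maps $\psi/p^r$ for
\'etale $X$-schemes define a map of complexes of sheaves $\hat\psi$.

\begin{thm}\label{thm:main}
Let $X$ be separated and essentially of finite type over a field $k$ of
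characteristic $p>0$. Then
$\hat\psi:\Z^c_X/p^r(n)\to\widetilde\nu_{X,r}(n)$ is a quasi-isomorphism. If
$X$ is of finite type, so is
$\psi/p^r:z_n(X,\bullet)/p^r\to C_n(X,\bullet)/p^r$.
\end{thm}

\begin{proof}
Let $Q(X)$ be the cone of $\psi/p^r$. It depends only on $X_{\mathrm{red}}$.
For a finitely generated $k$-algebra $A$ and a multiplicative set
$\Sigma\subset A$, we have
\begin{equation}\label{eq:limit}
Q(\Spec\Sigma^{-1}A)=\varinjlim_{s\in\Sigma}Q(\Spec A[1/s]).
\end{equation}
Indeed, the summands of both complexes are indexed by points, and a point
lying over a prime that meets $\Sigma$ disappears in the limit. Conversely,
the closure of a generator over $\Sigma^{-1}A$ has only finitely many
components of improper intersection with the faces, and inverting a single
$s\in\Sigma$ removes them.

If $X$ is the spectrum of a field, then $Q(X)$ is acyclic. In degree $c$, the
map $\psi/p^r$ is bijective on homology by Theorem \ref{thm:fields}(1),
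because the lowest homology group is a cokernel and so commutes with
reduction mod $p^r$. In the other degrees both sides have no homology, by
Theorem \ref{thm:fields}(2) and induction on $r$.

Next let $X\ne\emptyset$ be of finite type. By noetherian induction we may
assume that $Q(Y)$ is acyclic for all proper closed subsets $Y$. Let $U$ be a
nonempty open subset with complement $Y$. Since
$C_n(X,\bullet)/C_n(Y,\bullet)=C_n(U,\bullet)$, the induction hypothesis and
Theorem \ref{thm:loc} show that both maps
$$Q(X)\longrightarrow Q(X)/Q(Y)\longrightarrow Q(U)$$
are quasi-isomorphisms. Let $U$ shrink to a generic point $\eta$ of $X$. By
(\ref{eq:limit}), $Q(X)$ is quasi-isomorphic to $Q(\eta)$, which is acyclic.

By (\ref{eq:limit}) again, $Q$ is acyclic on all schemes
$\Spec\Sigma^{-1}A$. For $X$ essentially of finite type, every \'etale
$X$-scheme is covered by open subschemes of this form. Hence the cone of
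$\hat\psi$ has acyclic stalks.
\end{proof}

\noindent\textbf{Remark.}~~The proof applies equally to Zariski sheaves. The
quoted results on higher Chow groups are used only mod $p^r$, and in that form
they are also consequences of the second assertion of Theorem \ref{thm:main}:
Kato's complex has a short exact localization sequence, and the case of a
function field follows from (\ref{eq:limit}).

\section{Comparison of Bloch's Complex with Sato's Complex}

\noindent\textit{Sato's complex.}~~Let $D$ be a Dedekind domain with perfect
residue fields and with fraction field $K$ of characteristic $0$, in which $p$
is not invertible. Let $X$ be regular of pure dimension $d$, flat and of
finite type over $D$, and semistable along the fibers of characteristic $p$ in
the sense of \cite[Condition 4.1.2]{sato}. Let $\iota:Y\to X$ be the reduced
union of these fibers, and $j:U\to X$ its complement. Fix $0\le n\le d$, and
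put
$$\mu=\mu_{p^r}^{\otimes n},\qquad M=\Z^c_X/p^r(d-n)[-2d].$$
Thus $M^i=z_{d-n}(-,2n-i)/p^r$.

Let $\nu^{n-1}_{Y,r}\subset\bigoplus_{y\in Y_{(d-1)}}i_{y*}\nu^{n-1}_{k(y),r}$
be the kernel of Kato's differential. Restriction to generic points, followed
by the inverse of the Galois symbol, the tame symbols at the points $y$, and
$d\log$, defines a surjection
$\sigma:R^nj_*\mu\to\iota_*\nu^{n-1}_{Y,r}$ \cite[Theorem 3.4.2]{sato}.
Sato's complex is defined by the distinguished triangle
\cite[Lemma 4.2.2]{sato}
\begin{equation}\label{eq:sato}
\frakT_r(n)_X\longrightarrow\tau_{\le n}Rj_*\mu
\stackrel{\sigma}{\longrightarrow}\iota_*\nu^{n-1}_{Y,r}[-n]\longrightarrow.
\end{equation}

We use the Beilinson--Lichtenbaum theorem in the following form
\cite{gl2,voevodsky}. The cycle class map is a quasi-isomorphism $M\to\mu$ on
$X_K$. For $W$ \'etale over $X_K$ and $i\le n$, it induces isomorphisms
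$H^i(M(W))\cong H^i_{\text{\'et}}(W,\mu)$. At a generic point and in degree
$n$ it is, up to sign, $\psi$ followed by the Galois symbol.

Away from $p$, the comparison is the Kummer isomorphism
\begin{equation}\label{eq:kummer}
\tau_{\le n}M|_U\cong\mu,
\end{equation}
which we do not reprove. If $D$ is local, then $U=X_K$ and it has just been
stated. If $U$ is smooth over $D$, it is \cite[Theorem 1.2(4)]{geisser2}. The
general case, also used in \cite{zhong}, is Theorem 12.5 of Levine's preprint
\cite{levine2}; we record it as a hypothesis.

\begin{thm}[Zhong, {\cite[\S4]{zhong}}]\label{thm:sato}
Suppose that (\ref{eq:kummer}) holds. Then $\frakT_r(n)_X\cong\tau_{\le n}M$.
If moreover the groups $CH^n(R,q;\Z/p^r)$ of each local ring $R$ of each
\'etale $X$-scheme inject into those of its fraction field, then
$\frakT_r(n)_X\cong M$.
\end{thm}

\begin{proof}
Rescale (\ref{eq:kummer}) by a unit on each component so that it is the cycle
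class map on $X_K$. By adjunction it gives a map
$a:\tau_{\le n}M\to\tau_{\le n}Rj_*\mu$, which is an isomorphism on $U$. To
compute its stalks on $Y$ we may assume that $D$ is local. Let $V$ be \'etale
of finite type over $X$, and let $N\subset M(V)$ be the subcomplex of cycles
lying over $V_Y=V\times_XY$. For $i\le n$, Theorem \ref{thm:loc} and the
Beilinson--Lichtenbaum theorem give an exact sequence
$$H^i(N)\longrightarrow H^i(M(V))\longrightarrow H^i_{\text{\'et}}(V_K,\mu)
\stackrel{\delta}{\longrightarrow}H^{i+1}(N).$$
Apply Theorem \ref{thm:main} to $V_Y$, which has dimension at most $d-1$. It
shows that $H^i(N)=0$ for $i\le n$, and that $\psi$ embeds $H^{n+1}(N)$ in the
sum of the groups $K_{n-1}(k(y))/p^r$ over the generic points $y$ of $V_Y$.

A class $\alpha\in H^n_{\text{\'et}}(V_K,\mu)$ is represented by a chain
$z\in M^n(V)$ with $dz\in N$. By Proposition \ref{prop:chain}, applied over
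$D$,
$$\psi(\delta\alpha)=\psi(dz)=\partial\psi(z)=\pm\sigma(\alpha).$$
So $a$ is bijective on cohomology sheaves in degrees below $n$, and in degree
$n$ it is injective with image $\ker\sigma$. As $\sigma$ is surjective, the
cone of $a$ is $\iota_*\nu^{n-1}_{Y,r}[-n]$. The map from
$\tau_{\le n}Rj_*\mu$ to this cone is determined by its effect in degree $n$,
so it is the one in (\ref{eq:sato}). This proves the first assertion.

A field has no cycles of codimension $n$ on $\Delta^q$ for $q<n$. The
injectivity hypothesis therefore makes $M$ acyclic in degrees above $n$, which
gives the second assertion.
\end{proof}

\end{document}
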